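\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IB}{\mathbb B}
\newcommand{\ID}{\mathbb D}
\newcommand{\IT}{\mathbb T}
\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\XX}{\mathfrak X}
\newcommand{\cbox}{\boxdot}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\tint}{\mathrm{int}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A decomposition argument for the Whitney topology]
{A decomposition argument for homeomorphism and diffeomorphism groups
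with the Whitney topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\HH(M)$ and $\DD(M)$ be the homeomorphism and diffeomorphism groups of a non-compact manifold $M$ with their Whitney topologies, and let $\HH_c(M)$ and $\DD_c(M)$ be the compactly supported subgroups. Banakh, Mine, Sakai and Yagasaki proved that $(\square^\w l_2,\cbox^\w l_2)$ is a local model for $(\HH(M),\HH_c(M))$ in dimension two and for $(\DD(M),\DD_c(M))$ in every dimension. We deduce both theorems from a local form of Pe{\l}czy\'nski's decomposition method. No space of embeddings has to be recognized as a manifold, and the only compact surface whose homeomorphism group has to be known is the disk.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives short proofs of the two main theorems of Banakh, Mine, Sakai and Yagasaki \cite{BMSY} on the local structure of homeomorphism and diffeomorphism groups in the Whitney topology.

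All manifolds are Hausdorff, $\sigma$-compact and of positive dimension. They need not be connected or orientable, and a \emph{surface} is a $2$-manifold which may have boundary. We write $\HH(M)$ for the homeomorphism group of $M$ with the Whitney topology. A basic neighborhood $\U(h)$ of $h$ is given by an open cover $\U$ of $M$ and consists of all $g$ such that each set $\{g(x),h(x)\}$ lies in a member of $\U$. This is a group topology \cite{Gau}. For smooth $M$ we write $\DD(M)$ for the diffeomorphism group with the Whitney $C^\infty$-topology. The subscript $c$ indicates compact support.

For a compact surface the group $\HH(M)$ is an $l_2$-manifold. The ANR property behind this fact was established by Mason \cite{Mas} for the disk relative to its boundary and by Luke and Mason \cite{LM} in general. For non-compact $M$ the models are the box power $\square^\w l_2$ and its subspace $\cbox^\w l_2$ of eventually zero sequences. The latter is homeomorphic to $l_2\times\IR^\infty$, where $\IR^\infty=\varinjlim\IR^n$, by Mankiewicz's classification of LF-spaces \cite{Man}. The following are Theorems 2 and 4 of \cite{BMSY}.

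\begin{theo}\label{thm_1}
Let $M$ be a non-compact surface. Every point of $\HH_c(M)$ has an open neighborhood $U$ in $\HH(M)$ such that $(U,U\cap\HH_c(M))$ is homeomorphic to $(V,V\cap\cbox^\w l_2)$ for some open set $V\subset\square^\w l_2$. The group $\HH_c(M)$ is a paracompact $(l_2\times\IR^\infty)$-manifold.
\end{theo}

\begin{theo}\label{thm_2}
Let $M$ be a non-compact smooth manifold without boundary. Then the same conclusions hold for $\DD(M)$ and $\DD_c(M)$.
\end{theo}

We also obtain the version of Theorem~\ref{thm_1} relative to a subpolyhedron \cite[Theorem 6.5\,(2)]{BMSY}. The separate results of \cite{BMSY} on local contractibility in higher dimensions and on PL-homeomorphisms are not treated here.

The proof in \cite{BMSY} writes the group locally as a box product of groups of compact submanifolds and spaces of embeddings, and then identifies the factors as $l_2$-manifolds. For surfaces this requires the theorem for all compact polyhedral pairs, together with Yagasaki's bundle theorem and manifold theorem for spaces of embeddings \cite{Yag}. For diffeomorphisms it requires the Cerf--Palais bundle theorem and Fr\'echet manifold structures on the factors. The later papers \cite{BMSY2, BY} study the global type of the compactly supported subgroups by means of a criterion from \cite{BMRSY}, whose hypotheses again include a bundle theorem.

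Our observation is that the factors need not be identified. A box of open sets is open, so local homeomorphisms can be multiplied infinitely often. As a result, it suffices to show that each of the group and $\square^\w l_2$ is locally a direct factor of the other. For surfaces this follows by cutting along circles and arcs, since the factor produced by a cut also appears when the same cut is made in a disk. For diffeomorphisms it follows from two partitions of unity. From infinite-dimensional topology, besides Mankiewicz's identification of the model, we use only that three kinds of spaces are homeomorphic to $l_2$: the groups of the interval and of the disk relative to the boundary, and infinite-dimensional separable Fr\'echet spaces.

The ingredients have the following origins. The infinite repetition is Pe{\l}czy\'nski's decomposition method \cite{Pel}, a relative of the Eilenberg swindle. Valdivia \cite{Val} and Vogt \cite{Vogt} applied it to spaces of test functions (see also \cite{BDN}), and our treatment of vector fields follows that pattern. The use of conformal maps to extend embeddings of circles and arcs goes back to \cite{HD, LM}; we prove what we need, treating arcs as in \cite[Lemma 2.1]{Yag}. The passage from vertices to edges to triangles is as in \cite[Lemma 3.1]{Yag}. The formula in Proposition~\ref{prop_cut} is the usual trivialization by a section, used also in \cite[Lemma 5.4]{BMSY}. The contribution of this paper is to apply the decomposition method to local homeomorphisms.

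Section~\ref{Box} sets up the decomposition method, and Section~\ref{Whitney} compares the Whitney topology with the box topology. In Section~\ref{Cut} we describe the effect of cutting a surface. Theorems~\ref{thm_1} and~\ref{thm_2} are proved in Section~\ref{Main}.


\section{Box products and local factors}\label{Box}

We begin with notation that carries the compactly supported subgroups along automatically.

\begin{definition}
(1) A \emph{pointed pair} is a space $X$ together with a subspace $X_c$ and a point $*\in X_c$. For a group of homeomorphisms or of vector fields, $*$ is the neutral element and $X_c$ is the compactly supported subgroup. For any other pointed space, such as $(l_2,0)$, we take $X_c=X$.

(2) The \emph{box product} $\square_{i\in I}X_i$ of countably many pointed pairs is their Cartesian product, with the topology generated by all products of open sets. Its base point is $(*)_{i\in I}$. Its distinguished subspace consists of the points $(x_i)$ with $x_i\in(X_i)_c$ for all $i$ and $x_i=*$ for all but finitely many $i$. We put $\IB=\square^\w l_2$, so that $\IB_c=\cbox^\w l_2$.

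(3) We write $X\approx Y$ if $X$ and $Y$ are homeomorphic as pointed pairs, and $X\sim Y$ if this holds for some open neighborhoods of the base points. We call $X$ a \emph{local factor} of $Y$, and write $X\preceq Y$, if $X\times Z\sim Y$ for some pointed pair $Z$.
\end{definition}

The coordinates of a box product may be permuted and grouped arbitrarily. In particular, $\square^\w\IB\approx\IB\times\IB\approx\IB$. The relation $\sim$ is an equivalence relation and $\preceq$ is transitive. Since a box of open neighborhoods is an open neighborhood, we have
\[
X_i\sim Y_i\ \ (i\in I)\quad\Longrightarrow\quad
\square_{i\in I}X_i\sim\square_{i\in I}Y_i ,
\]
and hence the same implication holds for $\preceq$.

\begin{proposition}\label{prop_dec}
If $\IB\preceq X\preceq\IB$, then $X\sim\IB$.
\end{proposition}

\begin{proof}
Let $X\times Y\sim\IB$ and $Z\times\IB\sim X$. Then
\[
\IB\approx\square^\w\IB\sim\square^\w(X\times Y)
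\approx X\times\square^\w(X\times Y)\sim X\times\IB ,
\]
while $X\times\IB\sim Z\times\IB\times\IB\approx Z\times\IB\sim X$.
\end{proof}


\section{The Whitney topology on homeomorphism groups}\label{Whitney}

Fix a compatible metric $d$ on the manifold $M$. Spaces of maps with compact domain carry the topology of uniform convergence. For $S,P\subset M$ let $\HH(S,P)$ be the subgroup of $\HH(S)$ that fixes $S\cap P$ pointwise. The symbols $\tint_M S$ and $\bd_M S$ denote the interior and the frontier of $S$ in $M$.

\begin{lemma}\label{lem_W}
Suppose $(C_i)$ is a locally finite family of compact subsets of $M$.
\begin{enumerate}
\item The restriction map $\HH(M)\to\square_i\,C(C_i,M)$ is continuous. It is an embedding if the $C_i$ cover $M$.
\item If the $C_i$ are disjoint, then the map $\square_i\,\HH(C_i,\bd_M C_i)\to\HH(M)$ given by extension by the identity is continuous.
\end{enumerate}
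\end{lemma}

\begin{proof}
(1) Fix $h\in\HH(M)$. Given numbers $\varepsilon_i>0$, let $\U$ consist of the open sets $V$ such that $\operatorname{diam}V<\varepsilon_i$ whenever $V$ meets $h(C_i)$. This is a cover, because $(h(C_i))$ is locally finite, and every $g\in\U(h)$ is $\varepsilon_i$-close to $h$ on $C_i$.

Conversely, given an open cover $\U$, choose $\varepsilon_i$ so that each $\varepsilon_i$-ball centered in $h(C_i)$ lies in a member of $\U$. If the $C_i$ cover $M$ and $g$ is $\varepsilon_i$-close to $h$ on every $C_i$, then $g\in\U(h)$.

(2) Add to $(C_i)$ a locally finite family of compact sets with union $M\setminus\bigcup_i\tint_M C_i$, and apply (1).
\end{proof}

\begin{lemma}\label{lem_split}
Suppose a surface $M$ is a locally finite union of surfaces $S_i$ that are closed in $M$ and have disjoint interiors. If $P\supset\bigcup_i\bd_M S_i$, then $\HH(M,P)\sim\square_i\,\HH(S_i,P)$.
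\end{lemma}

\begin{proof}
Let $H\subset\HH(M,P)$ be the subgroup preserving every $S_i$. Write each $S_i$ as a locally finite union of compact sets. Lemma~\ref{lem_W}\,(1) then gives $H\approx\square_i\,\HH(S_i,P)$, and it remains to see that $H$ is open.

Every $h\in\HH(M,P)$ permutes the components $O$ of $M\setminus\bigcup_i\bd_M S_i$. These form a locally finite family, since there is one of them in each component of each $S_i$. Pick points $x_O\in O$. By Lemma~\ref{lem_W}\,(1), the conditions $h(x_O)\in O$ define a neighborhood of $\id_M$ in $\HH(M,P)$, and this neighborhood lies in $H$.
\end{proof}


\section{Cutting surfaces along circles and arcs}\label{Cut}

\subsection{Extension of embeddings}\mbox{}

Let $\ID\subset\IC$ be the closed unit disk and $\IT=\partial\ID$. We use the theorems of Carath\'eodory and Rad\'o on the Riemann map of a Jordan domain.

\begin{theorem}[{\cite[Theorems 2.6 and 2.11]{Pom}}]\label{thm_Rado}
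Let $f:\IT\to\IC$ be an embedding whose image surrounds $0$. There is a unique homeomorphism $\phi_f$ of $\ID$ onto the closed Jordan domain bounded by $f(\IT)$ that is holomorphic in the open disk and satisfies $\phi_f(0)=0$, $\phi_f'(0)>0$. If such embeddings $f_k$ converge uniformly to $f$, then $\phi_{f_k}\to\phi_f$ uniformly on $\ID$.
\end{theorem}

Below, a map constructed from an embedding $f$ is called \emph{canonical} if it is defined for all $f$ near the inclusion, depends continuously on $f$, and is the identity when $f$ is the inclusion. For example, $\phi_f$ is canonical.

\begin{lemma}\label{lem_disk}
An embedding $f:\IT\to\IC$ near the inclusion extends canonically to a homeomorphism $\hat f$ of $\ID$ onto the closed Jordan domain bounded by $f(\IT)$, such that $\hat f(z)=z$ for $|z|\le1/2$.
\end{lemma}

\begin{proof}
We correct $\phi_f$ on the boundary and near the center.

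The homeomorphism $\beta_f=\phi_f^{-1}f$ of $\IT$ is canonical. Indeed, if $f_k\to f$ and $z_k\to z$, then any cluster point $w$ of $\beta_{f_k}(z_k)$ satisfies $\phi_f(w)=f(z)$, so $w=\beta_f(z)$. For $f$ near the inclusion write $\beta_f(e^{i\theta})=e^{i(\theta+u(\theta))}$ with $|u|<\pi$. The function $\theta+u(\theta)$ is strictly increasing, and hence so is $\theta+tu(\theta)$ for $0\le t\le1$. Thus
\[
\gamma_f(re^{i\theta})=re^{i(\theta+\max\{2r-1,\,0\}\,u(\theta))}
\]
is a canonical homeomorphism of $\ID$ that extends $\beta_f$ and is the identity for $r\le1/2$.

Fix a smooth function $\chi$ with compact support in the open disk and equal to $1$ for $|z|\le3/4$. By Cauchy's estimates, for $f$ near the inclusion the function $\chi\cdot(\phi_f-\id)$, extended by zero to $\IC$, has supremum norm and Lipschitz constant less than $1/4$. Hence $\psi_f=\id+\chi\cdot(\phi_f-\id)$ is a homeomorphism of $\IC$, and it restricts to a canonical element of $\HH(\ID,\IT)$. If $|z|\le1/2$, then $w=\psi_f^{-1}(z)$ satisfies $|w|\le3/4$, so $\phi_f(w)=\psi_f(w)=z$. Therefore $\hat f=\phi_f\psi_f^{-1}\gamma_f$ has the required properties.
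\end{proof}

Let $C$ be a circle or an arc, and let $F\subset C$ be a subpolyhedron, that is, a finite, possibly empty, union of points and closed arcs. Put $N=C\times[-1,1]$ and identify $C$ with $C\times\{0\}$. Let $\EE(C,F)$ be the space of embeddings $f:C\to C\times(-1,1)$ such that
\[
f|_F=\id,\qquad f^{-1}(F\times(-1,1))=F,\qquad
f^{-1}(\partial C\times(-1,1))=\partial C .
\]

\begin{lemma}\label{lem_band}
An embedding $f\in\EE(C,F)$ near the inclusion extends canonically to a homeomorphism $s(f)$ of $N$ that fixes $C\times\{\pm1\}$ and $F\times[-1,1]$ pointwise.
\end{lemma}

\begin{proof}
(1) Let $C$ be a circle and $F=\emptyset$. Identify $(N,C)$ with $(\{1/2\le|z|\le2\},\IT)$ and put $\iota(z)=1/\bar z$. Take $\hat f$ on $\ID$ and $\iota\circ\widehat{\iota f}\circ\iota$ on $\iota(\ID)$. Both maps equal $f$ on $\IT$, and their images are the two closed sides of $f(\IT)$ in the Riemann sphere. Together they form a homeomorphism of the sphere that is the identity for $|z|\le1/2$ and for $|z|\ge2$. Let $s(f)$ be its restriction to $N$.

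(2) Let $C=[0,1]$ and $F\subset\partial C$. For $f$ near the inclusion, $f(C)$ is a cross-cut of the rectangle $N$, and $f(k)\in\{k\}\times(-1,1)$ for $k=0,1$. Extend $f$ over $\partial N$ by the identity on $C\times\{\pm1\}$ and affinely on each half of each vertical side. This gives embeddings, near the inclusions, of the boundaries of $N_+=C\times[0,1]$ and $N_-=C\times[-1,0]$. Extend them over $N_\pm$ by Lemma~\ref{lem_disk}, after conjugating by fixed homeomorphisms of the plane that carry $N_\pm$ to $\ID$. The images are the two closed Jordan domains into which $f(C)$ divides $N$, so the extensions form a homeomorphism $s(f)$ of $N$. It fixes $\{k\}\times[-1,1]$ pointwise whenever $f$ fixes $k$.

(3) In the remaining cases $C\setminus(F\cup\partial C)$ consists of finitely many open arcs $J$. By connectedness, an element $f\in\EE(C,F)$ near the inclusion maps each $J$ into $J\times(-1,1)$. Apply (2) to the closure of each $J$, and use the identity on $F\times[-1,1]$. If the two ends of $J$ coincide, apply (2) in the universal cover $\IR\times[-1,1]$ of $N$ to the lift of $f$ near the inclusion. The result fixes both vertical sides and so descends to $N$.
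\end{proof}

For each pair $(C,F)$ we fix an open neighborhood $E(C,F)$ of the inclusion in $\EE(C,F)$ on which $s$ is defined. Its base point is the inclusion.

\subsection{Bands}\mbox{}

\begin{definition}
Let $P$ be a closed subset of a surface $M$. A \emph{band of type $(C,F)$} in $(M,P)$ is an embedded copy $N\subset M$ of $C\times[-1,1]$ such that $C\times(-1,1)$ is open in $M$ and $N\cap P=F\times[-1,1]$.
\end{definition}

The factor split off by a band depends only on its type, not on the ambient surface.

\begin{proposition}\label{prop_cut}
Suppose $(N_i)$ is a locally finite family of disjoint bands in $(M,P)$, of types $(C_i,F_i)$. Then
\[
\HH(M,P)\sim\big(\square_i\,E(C_i,F_i)\big)\times
\HH\big(M,P\cup\textstyle\bigcup_iC_i\big).
\]
\end{proposition}

\begin{proof}
Put $E=\square_i\,E(C_i,F_i)$ and $r(h)=(h|_{C_i})_i$. Every $h\in\HH(M,P)$ fixes $P$ pointwise and satisfies $h^{-1}(P)=P$ and $h^{-1}(\partial M)=\partial M$. So $h|_{C_i}\in\EE(C_i,F_i)$ as soon as $h(C_i)\subset C_i\times(-1,1)$. By Lemma~\ref{lem_W}\,(1), the set $U=r^{-1}(E)$ is therefore an open neighborhood of $\id_M$ in $\HH(M,P)$, and $r:U\to E$ is continuous.

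For $f=(f_i)\in E$ let $s(f)\in\HH(M,P)$ be $s(f_i)$ on $N_i$ and the identity elsewhere. Then $rs=\id$, and $s$ is continuous by Lemma~\ref{lem_W}\,(2). The maps
\[
(f,g)\mapsto s(f)\,g\qquad\text{and}\qquad
h\mapsto\big(r(h),\ s(r(h))^{-1}h\big)
\]
are mutually inverse homeomorphisms between $E\times\HH(M,P\cup\bigcup_iC_i)$ and $U$. They preserve base points and distinguished subspaces, because the $N_i$ are compact, a compact set meets only finitely many of them, and $s$ takes inclusions to identities.
\end{proof}


\section{Groups of non-compact manifolds}\label{Main}

We now verify the hypothesis of Proposition~\ref{prop_dec}, first for homeomorphisms of surfaces and then for diffeomorphisms.

\subsection{Homeomorphism groups of surfaces}\mbox{}

Every surface has a locally finite triangulation \cite{Moise}, and a closed subpolyhedron is a subcomplex of a suitable subdivision. Theorem~\ref{thm_1} needs only the case $K=\emptyset$ of the next statement.

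\begin{theorem}\label{thm_surface}
Suppose $K$ is a subcomplex of a triangulated surface $M$ and $\cl_M(M\setminus K)$ is not compact. Then $\HH(M,K)\sim\IB$.
\end{theorem}

We quote two classical facts. The first is due to Anderson (see \cite{Kee}). The second is Mason's theorem that $\HH(\ID,\IT)$ is an absolute retract \cite{Mas}, combined with the theorem of Dobrowolski and Toru\'nczyk that a Polish group which is an absolute retract and is not locally compact is homeomorphic to $l_2$ \cite{DT}.

\begin{theorem}\label{thm_cells}
$\HH([0,1],\{0,1\})\approx l_2$ and $\HH(\ID,\IT)\approx l_2$.
\end{theorem}

We denote the cone over $F$ with apex $v$ by $v*F$, with $v*\emptyset=\{v\}$.

\begin{lemma}\label{lem_cone}
Let $C$ be a circle or an arc and $F\subset C$ a subpolyhedron.
\begin{enumerate}
\item If $D$ is a disk and $Z\subset\partial D$ is a subpolyhedron containing an arc, then $\HH(D,Z)\approx l_2$.
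\item If $D=v*C$ and $Q$ is either empty or $v*F$, then $\HH(D,C\cup Q)\preceq l_2$.
\item $E(C,F)\preceq l_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Radial extension gives $\HH(D,Z)\approx\HH(\partial D,Z)\times\HH(D,\partial D)$. The first factor is a finite, possibly empty, product of copies of $\HH([0,1],\{0,1\})$. Apply Theorem~\ref{thm_cells}.

(2) The case $Q=\emptyset$ is covered by (1), so let $Q=v*F$. If $C$ is an arc or $F$ has more than one point, then the closures of the components of $D\setminus Q$ are finitely many sectors, each of them a disk. The elements preserving every sector form an open subgroup, which is a finite, possibly empty, product of groups as in (1).

Otherwise we may take $D=\ID$, with $Q=\{0\}$ or $Q=[0,1]$. In the first case put $c_a(tz)=(1-t)a+tz$ for $|a|<1$, $z\in\IT$ and $0\le t\le1$. Then $(a,g)\mapsto c_ag$ is a homeomorphism
\[
\{|a|<1\}\times\HH(\ID,\IT\cup\{0\})\to\HH(\ID,\IT)\approx l_2 .
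\]
In the second case each $h\in\HH(\ID,\IT\cup[0,1])$ has a unique lift $\tilde h\in\HH(\ID)$ with $\tilde h(z)^2=h(z^2)$ and $\tilde h(1)=1$. The lift depends continuously on $h$ and fixes $\IT\cup[-1,1]$ pointwise. Restricting it to the upper half-disk $\ID_+$ gives $\HH(\ID,\IT\cup[0,1])\approx\HH(\ID_+,\partial\ID_+)\approx l_2$; the inverse is induced by the quotient map $\ID_+\to\ID$, $z\mapsto z^2$.

(3) Take $D=v*C$ and $Q=v*F$. The region between two intermediate levels of the cone is a band of type $(C,F)$ in $(D,C\cup Q)$. Proposition~\ref{prop_cut} and (2) give $E(C,F)\preceq\HH(D,C\cup Q)\preceq l_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_surface}]
We cut first around the vertices. Let $\lambda_v:M\to[0,1]$ be the barycentric coordinate of a vertex $v$, and put
\[
D_v=\{\lambda_v\ge\tfrac34\},\qquad
C_v=\{\lambda_v=\tfrac34\},\qquad
N_v=\{\tfrac23\le\lambda_v\le\tfrac56\},\qquad
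F_v=K\cap C_v .
\]
The set $C_v$ is a copy of the link of $v$, hence a circle or an arc. We have $D_v=v*C_v$, and $K\cap D_v$ is either empty or $v*F_v$. The rays from $v$ make $N_v$ a band of type $(C_v,F_v)$ in $(M,K)$, and these bands are disjoint and locally finite. Let $P=K\cup\bigcup_vC_v$, and let $M'$ be the surface $M\setminus\bigcup_v\tint_M D_v$. Proposition~\ref{prop_cut} and Lemma~\ref{lem_split} give
\begin{equation}\label{eq_1}
\HH(M,K)\sim\big(\square_v\,E(C_v,F_v)\big)\times
\big(\square_v\,\HH(D_v,P)\big)\times\HH(M',P).
\end{equation}

Next we cut along the edges. For each edge $e\not\subset K\cup\partial M$, a thin rectangle in $M'$ around the arc $C_e=e\cap M'$ is a band of type $(C_e,\partial C_e)$ in $(M',M'\cap P)$. We take these rectangles disjoint, each inside the two triangles adjacent to its edge. The set $P'=P\cup\bigcup_eC_e$ contains the frontier in $M'$ of the hexagon $S_\sigma=\sigma\cap M'$ for every triangle $\sigma$. The same two results give
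\begin{equation}\label{eq_2}
\HH(M',P)\sim\big(\square_e\,E(C_e,\partial C_e)\big)\times
\big(\square_\sigma\,\HH(S_\sigma,P')\big).
\end{equation}

The group $\HH(S_\sigma,P')$ is trivial if $\sigma\subset K$. Otherwise it is homeomorphic to $l_2$ by Lemma~\ref{lem_cone}\,(1), and by hypothesis this happens for infinitely many $\sigma$. Hence $\IB\preceq\HH(M,K)$. On the other hand, by \eqref{eq_1}, \eqref{eq_2} and Lemma~\ref{lem_cone}, the group $\HH(M,K)$ is locally a countable box product of local factors of $l_2$. Hence $\HH(M,K)\preceq\IB$, and Proposition~\ref{prop_dec} applies.
\end{proof}

\subsection{Diffeomorphism groups}\mbox{}

Let $M$ be a smooth $n$-manifold without boundary. As in \cite{BMSY}, the Whitney $C^\infty$-topology is the very-strong topology of \cite{Ill}. A basic neighborhood of a smooth map is given by a locally finite cover $(C_i)$ of $M$ by compact sets, integers $r_i\ge0$ and numbers $\varepsilon_i>0$; it requires $\varepsilon_i$-closeness of the derivatives up to order $r_i$ on $C_i$. The cover may be fixed in advance, since each member of one such cover meets only finitely many members of another. We give the additive group $\XX(M)$ of smooth vector fields this topology as well.

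\begin{theorem}\label{thm_diff}
If $M$ is not compact, then $\DD(M)\sim\XX(M)\sim\IB$.
\end{theorem}

We use the standard facts that $\DD(M)$ is a topological group \cite[\S7]{Mic} and is open in $C^\infty(M,M)$, even in the coarser strong $C^1$-topology \cite[Ch.~2, \S1]{Hir}. We also use the Anderson--Kadec theorem: every infinite-dimensional separable Fr\'echet space is homeomorphic to $l_2$ \cite[Ch.~VI]{BP}.

\begin{proof}[\bf Proof of Theorem~\ref{thm_diff}]
The first equivalence is the usual exponential chart (cf.\ \cite{Mic}). Choose a Riemannian metric and let $\pi:TM\to M$ be the projection. Then $(\pi,\exp)$ is a diffeomorphism from an open neighborhood $O$ of the zero section onto an open neighborhood $O'$ of the diagonal in $M\times M$. The maps
\[
\xi\mapsto\exp\circ\,\xi\qquad\text{and}\qquad
f\mapsto(\pi,\exp)^{-1}\circ(\id_M,f)
\]
are inverse bijections between the open set of vector fields with image in $O$ and the open set of smooth maps with graph in $O'$. Both are continuous, by the chain rule on each $C_i$, and zeros of $\xi$ correspond to fixed points of $f$. Since $\DD(M)$ is open, $\DD(M)\sim\XX(M)$.

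By Proposition~\ref{prop_dec} it remains to show that $\IB\preceq\XX(M)\preceq\IB$. Suppose $j:V\to W$ and $p:W\to V$ are continuous homomorphisms of abelian topological groups that preserve the distinguished subgroups and satisfy $pj=\id$. Then $w\mapsto(pw,\,w-jpw)$ gives $W\approx V\times\ker p$, so $V\preceq W$. We apply this twice.

(1) Take a smooth partition of unity $(\chi_i)_{i\in\w}$ whose supports $C_i$ are compact, non-empty and locally finite. The vector fields supported in $C_i$ form an infinite-dimensional separable Fr\'echet space $V_i\approx l_2$. Define
\[
j:\XX(M)\to\square_iV_i,\quad j(\xi)=(\chi_i\xi)_i,\qquad
p\big((\xi_i)_i\big)=\textstyle\sum_i\xi_i .
\]
The map $j$ is continuous because multiplication by $\chi_i$ is bounded for every $C^r$-norm on $C_i$. The map $p$ is continuous because each $C_i$ meets only finitely many of the others. Both preserve the distinguished subgroups, and $pj=\id$. Hence $\XX(M)\preceq\square_iV_i\approx\IB$.

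(2) Since $M$ is not compact, it contains a locally finite sequence of disjoint charts $O_i\cong\IR^n$ $(i\in\w)$. Let $T=\XX(\IR^n/\IZ^n)\approx l_2$, viewed as the space of periodic vector fields on $\IR^n$. Normalizing a bump function that is positive on $[0,1]^n$, we obtain $\chi\in C_c^\infty(\IR^n)$ with $\sum_{k\in\IZ^n}\chi(x+k)^2=1$. Define $j:\square^\w T\to\XX(M)$ by letting $j((u_i)_i)$ be $\chi u_i$ on $O_i$ and zero elsewhere. Define $p:\XX(M)\to\square^\w T$ by
\[
p(\xi)_i(x)=\sum_{k\in\IZ^n}\chi(x+k)\,\xi|_{O_i}(x+k).
\]
Then $pj=\id$. In each map the $i$-th coordinate interacts only with the compact set $\supp\chi\subset O_i$, through an operator that is bounded for every $C^r$-norm. These compact sets are locally finite, so $j$ and $p$ are continuous and preserve the distinguished subgroups. Hence $\IB\approx\square^\w T\preceq\XX(M)$.
\end{proof}

\subsection{The compactly supported subgroups}\mbox{}

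Let $G$ be the group $\HH(M,K)$ of Theorem~\ref{thm_surface} or the group $\DD(M)$ of Theorem~\ref{thm_diff}.

\begin{proof}[\bf Proof of Theorems~\ref{thm_1} and~\ref{thm_2}]
The relation $G\sim\IB$ is the required homeomorphism of pairs at $\id_M$. Translations by elements of $G_c$ carry it to every point of $G_c$. In particular, $G_c$ is locally homeomorphic to $\cbox^\w l_2\approx l_2\times\IR^\infty$.

On the subgroup of elements supported in a fixed compact set, the topology is the compact-open topology ($C^0$ or $C^\infty$), which is separable and metrizable. Countably many such subgroups cover $G_c$, so $G_c$ is Lindel\"of. Being a Hausdorff topological group, it is also regular, and hence paracompact.
\end{proof}

\begin{remark}
The identity component $G_0$ of $G$ is an open normal subgroup of $G_c$, so that $G_c\approx G_0\times(G_c/G_0)$ with a discrete second factor. As $G_c$ is locally connected, only the inclusion $G_0\subset G_c$ needs proof, and we adapt the argument of \cite[Proposition 3.3]{BMSY}. An element $h\notin G_c$ moves all points of some sequence $(x_i)$ without cluster points. By Lemma~\ref{lem_W}\,(1), the map
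\[
G\to\square^\w\IR,\qquad
g\mapsto\big(d(g(x_i),x_i)/d(h(x_i),x_i)\big)_i
\]
is continuous. The null sequences form a closed and open subgroup of $\square^\w\IR$, whose preimage contains $\id_M$ but not $h$.
\end{remark}


\end{document}
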